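\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Generalized pairs of complexity less than one are toric}
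\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Shokurov's complexity inequality with nef Cartier b-divisors counted together with the boundary components. We also show that complexity less than one forces the variety to be toric. Both results hold in every dimension, for proper varieties, for germs, and \'etale locally over a base. This proves a conjecture of Gongyo and Moraga in a stronger form, with the sharp threshold.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.

\subsection*{Previous results}
Let $(X,D=\sum d_iD_i)$ be a proper pair with a numerical complement, and let $\sigma(X,D)$ be the numerical rank of the $D_i$. Prokhorov \cite{Pr} proved that $\sum d_i\le\dim X+\sigma(X,D)$, and that $X$ is rational if equality holds. In dimension at least four he assumed the log minimal model program and an adjunction conjecture. His theorem is part of a conjecture of Shokurov \cite{Sh}. The difference between the two sides of the inequality is now called the \emph{complexity}. The best later results on the inequality and the toric criterion that I know of are as follows.

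\begin{itemize}
\item Brown, McKernan, Svaldi and Zong \cite{BMSZ} treated proper lc pairs $(X,B)$ with $-(K_X+B)$ nef. They proved that the complexity is nonnegative, and that $X$ is toric if it is less than one.
\item Moraga and Svaldi \cite{MS} proved nonnegativity over a base, and formal toricity when the complexity is \emph{zero}. They allow generalized pairs, but the nef part is not counted.
\item Gongyo and Moraga \cite[Conjecture 1]{GM} conjectured that the coefficients of the nef part can be counted too, and that complexity zero still implies that $X$ is toric. They proved this for surfaces, and proved the local analogue for klt threefold germs.
\item Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang and Watanabe \cite{E+} proved the inequality and classified equality for generalized klt pairs on varieties of Fano type, counting only nef divisors that are Cartier on $X$ itself. They also bounded the total weight of nef and big Cartier b-divisors. Watanabe \cite{Wa} classified the klt Fano varieties whose nef complexity, again defined by Cartier divisors on $X$, is less than two.
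\end{itemize}

\subsection*{The main theorem}
Let $X$ be a normal variety of dimension $n\ge1$, proper over a normal affine variety $Z$, with $H^0(X,\OO_X)=\OO(Z)$. Assume that $X$ is projective over $Z$ or that $Z$ is a point. Fix a closed point $z\in Z$; the subscript $z$ denotes the fibre over $z$. To \emph{shrink} $Z$ is to replace it by an affine neighbourhood of $z$.

\begin{definition}\label{def}
A \emph{decomposition} on $X/Z\ni z$ consists of a resolution $f\colon W\to X$ with $W$ projective over $Z$, an $\RR$-divisor $B_W$ on $W$, and finitely many triples $(a_k,S_k,M_k)_{k\in I}$. Here $a_k>0$ is real, $S_k\ge0$ is an integral Weil divisor on $X$, and $M_k$ is a Cartier divisor on $W$ that is nef over $Z$. We require:
\begin{itemize}
\item[(D1)] $(W,B_W)$ is sub-lc, and $B:=f_*B_W\ge\sum a_kS_k$;
\item[(D2)] $N:=-(K_W+B_W+\sum a_kM_k)$ is nef over $Z$;
\item[(D3)] for each $k$, either $S_k$ meets $X_z$ or $M_k$ is not numerically trivial on $W_z$.
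\end{itemize}
Put $D_k=S_k+f_*M_k$ and $a=\sum a_k$. Let $r$ be the dimension of the span of the $D_k$ in
\[
\NN(X/Z):=N^1(W/Z)_\RR\big/\langle f\text{-exceptional divisors}\rangle ,
\]
the space of Weil divisors modulo numerical equivalence. The \emph{complexity} is $c=n+r-a$.
\end{definition}

Let $\Cl_z(X)$ be the group of Weil divisors modulo those that are principal over a neighbourhood of $z$.

\begin{theorem}\label{main}
Every decomposition has $c\ge0$. If $c<1$, then the following hold after shrinking $Z$.
\begin{enumerate}
\item There are a toric morphism $X_0\to Z_0$ and an \'etale morphism $Z\to Z_0$ such that $X\simeq X_0\times_{Z_0}Z$ and $\lfloor B\rfloor$ lies over the toric boundary of $X_0$. If $Z$ is a point, this says that $X$ is toric and $\lfloor B\rfloor$ is invariant.
\item The $D_k$ generate the group $\Cl_z(X)$. Every effective class lies in the cone they span in $\Cl_z(X)_\RR$.
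\end{enumerate}
\end{theorem}

The threshold is sharp: a smooth quadric threefold with the single triple $(3,0,\OO(1))$ has $c=1$. Condition (D3) is needed, since on an elliptic curve a degree zero divisor can be given any weight.

Prokhorov's setting is the case where $Z$ is a point, all $M_k$ vanish, and $B$ is a numerical complement of $D$. To my knowledge Theorem \ref{main} is new in two respects. It counts arbitrary nef Cartier b-divisors in all dimensions. Over a positive-dimensional base it also covers the range $0<c<1$, which \cite{MS} does not cover even when all $M_k$ vanish.

In the corollaries, $(X,B,\mathbf M)$ is a generalized lc pair, and $B=\sum b_iB_i$ with the $B_i$ prime. On a resolution we have $\mathbf M_W=\sum\lambda_jM_j$, with $\lambda_j>0$ and $M_j$ nef and Cartier. Put $|B|=\sum b_i$ and $|\mathbf M|=\sum\lambda_j$.

\begin{corollary}[the Gongyo--Moraga conjecture]\label{corGM}
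Let $X$ be projective, let $-(K_X+B+\mathbf M_X)$ be nef, and assume $M_j\not\equiv0$ for all $j$. Put $\rho=\dim\NN(X)$, which is the Picard number if $X$ is $\QQ$-factorial. Then
\[
|B|+|\mathbf M|\le n+\rho .
\]
If $|B|+|\mathbf M|>n+\rho-1$, then $(X,\lfloor B\rfloor)$ is toric. If moreover $B=0$ and $\mathbf M$ descends to $X$, then $X$ is a product of projective spaces.
\end{corollary}

\begin{corollary}\label{corloc}
Let $x\in X$ be a germ, with nefness understood over $X$. Assume that every $B_i$ contains $x$ and that no $M_j$ is numerically trivial over $x$. Put $\rho=\operatorname{rk}\Cl(\OO_{X,x})$. Then $|B|+|\mathbf M|\le n+\rho$. If $|B|+|\mathbf M|>n+\rho-1$, then $(X,\lfloor B\rfloor)$ is \'etale locally toric at $x$.
\end{corollary}

\subsection*{Method}
The $M_k$ need not have sections, so they cannot simply be moved into the boundary. Our replacement for sections is a local Kobayashi--Ochiai theorem for nef b-divisors (Section \ref{s:local}). We apply it at the vertex of a Cox-type ring (Section \ref{s:cox}). Section \ref{s:model} finds a model on which this ring is finitely generated, and shows that nothing is lost in passing to it. The use of Cox rings, and of minimal models of an ample divisor minus part of the boundary, comes from \cite{BMSZ}.

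\section{Standard facts}

We may always replace $W$ by a higher resolution, pulling back $K_W+B_W$ and the $M_k$. Shrinking $Z$ does not increase $c$. For $t\in\RR^I$ we write $D_t=\sum t_kD_k$, and similarly $M_t$, $\Phi_t$. We put $|t|=\sum t_k$.

\smallskip
\noindent\textbf{(F1)} Let $\pi$ be a projective birational morphism of normal varieties. If $-\Xi$ is $\pi$-nef and $\pi_*\Xi\ge0$, then $\Xi\ge0$ \cite[Lemma 3.39]{KM}. Also, if an effective divisor is anti-nef for a projective morphism with connected fibres, then its support is a union of fibres.

In particular, if $X$ is $\QQ$-factorial, then
\[
\Phi_k:=f^*D_k-M_k\ge0,\qquad f_*\Phi_k=S_k,\qquad \NN(X/Z)=N^1(X/Z)_\RR .
\]

\noindent\textbf{(F2)} Let $\pi$ be a projective resolution, $F\ge0$ a $\pi$-exceptional divisor, $A$ any divisor and $P$ a prime divisor on the source. There is a constant $\kappa$ such that $\mult_P\Gamma\ge\mult_PF-\kappa\varepsilon$ whenever $\varepsilon>0$ and $0\le\Gamma\equiv_\pi F+\varepsilon A$.

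Indeed, over an affine open set meeting $\pi(P)$, choose $\Xi_0\ge0$ with $-\Xi_0-A$ $\pi$-nef. Then apply (F1) to $\Gamma+\varepsilon\Xi_0-F$.

\smallskip
\noindent\textbf{(F3)} Let $(X,\Gamma)$ be a $\QQ$-factorial klt pair, projective over $Z$, with $\Gamma$ big and $K_X+\Gamma$ pseudoeffective over $Z$. Then it has a $\QQ$-factorial log terminal model over $Z$, on which the log canonical divisor is semiample over $Z$ \cite[Theorems 1.2 and 3.9.1]{BCHM}.

\smallskip
\noindent\textbf{(F4)} Let $X$ be $\QQ$-factorial and of Fano type over an affine $Z$. Then the multisection ring of any finite set of Weil divisors is finitely generated \cite[Corollary 1.1.9]{BCHM}. By the base point free theorem, a Weil divisor that is numerically trivial over $Z$ is torsion in $\Cl_z(X)$.

\section{A local Kobayashi--Ochiai theorem}\label{s:local}

Let $Y$ be a normal affine variety of dimension $d\ge1$, and let $\pi\colon\tY\to Y$ be a projective resolution. Call an $\RR$-divisor $\Delta$ on $\tY$ \emph{admissible} if $\pi_*\Delta\ge0$ and $-(K_{\tY}+\Delta)$ is $\pi$-nef.

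\begin{theorem}\label{local}
Let $E_k$ be finitely many effective Cartier divisors on $\tY$ with $-E_k$ $\pi$-nef. Suppose that $C:=\bigcap_k\pi(\Supp E_k)$ is nonempty. Let $a_k>0$ and $a=\sum a_k$. Assume that $(\tY,\Delta+\sum a_kE_k)$ is sub-lc and $(\tY,\Delta_0)$ is sub-klt, for some admissible $\Delta$ and $\Delta_0$.

Then $a\le d-\dim C$. If $a>d-1$, then $Y$ is smooth at every point of $C$.
\end{theorem}

The proof adapts the Hilbert polynomial argument of \cite{KO} and Fujita's $\Delta$-genus inequality \cite{Fu}.

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. The hypotheses persist under crepant pullback to higher resolutions.

\emph{Step 1: reductions.}
Replace $\Delta$ by $\theta\Delta+(1-\theta)\Delta_0$ and $a_k$ by $\theta a_k$, with $\theta<1$ close to $1$. So we may assume that $(\tY,\Delta+\sum a_kE_k)$ is sub-klt. We can add to the $E_k$ the pullbacks of $\dim C$ general hyperplane sections of $Y$, with weights close to $1$. The pair stays sub-klt and $C$ stays nonempty. Hence it suffices to assume $a>d-1$, fix a closed point $y\in C$, and prove that $a\le d$ and that $Y$ is smooth at $y$.

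By (F1), every $E_k$ contains $\pi^{-1}(y)$. After blowing up we have
\[
\mm_y\OO_{\tY}+\sum_k\OO_{\tY}(-E_k)=\OO_{\tY}(-E)
\]
for an effective Cartier divisor $E$ with support $\pi^{-1}(y)$. This sheaf is a quotient of a direct sum of $\pi$-nef line bundles, so $-E$ is $\pi$-nef. Since $E\le E_k$, the pair $(\tY,\Delta+aE)$ is sub-klt.

Pass to a higher resolution, and add to $\Delta$ a small effective divisor that is anti-ample over $Y$. We may then assume that $-(K_{\tY}+\Delta)$ is $\pi$-ample and that $\Supp\Delta\cup\Supp E$ has simple normal crossings. Let $\lambda>a$ be the largest number for which $\Delta+\lambda E$ has coefficients at most $1$. After slightly increasing one coefficient of $\Delta$, exactly one prime divisor $S$ has coefficient $1$ in $\Delta+\lambda E$. It is a component of $E$.

\emph{Step 2: two Hilbert polynomials.}
The divisor $P=S-\lfloor\Delta+\lambda E\rfloor$ is effective and $\pi$-exceptional, and it does not contain $S$. For an integer $t>-\lambda$ and small $\varepsilon>0$, write
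\begin{align*}
P-S-tE&=K_{\tY}+\{\Delta+\lambda E\}+\big(-K_{\tY}-\Delta-(\lambda+t)E\big),\\
P-tE&=K_{\tY}+\{\Delta+\lambda E\}+(1-\varepsilon)S+\big(-K_{\tY}-\Delta+\varepsilon S-(\lambda+t)E\big).
\end{align*}
The last bracket in each line is $\pi$-ample. By Kawamata--Viehweg vanishing, neither divisor has higher cohomology. Put
\[
J_t=H^0(\tY,P-tE),\qquad J'_t=H^0(\tY,P-S-tE).
\]
Then $J_{t+1}\subset J_t'\subset J_t$, and for $t>-\lambda$ we have
\[
\chi(\OO_E(P-tE))=\dim J_t/J_{t+1},\qquad \chi(\OO_S(P-tE))=\dim J_t/J'_t .
\]
Both Euler characteristics are polynomials in $t$ of degree at most $d-1$.

For $t\le0$ we have $J_t=\OO(Y)$. So both polynomials vanish at $t=-1,\dots,1-d$. Next, $\mm_y\subset J_1\subset J_0'$ and $1\notin J_0'$. So $J_1=J_0'=\mm_y$, and both polynomials equal $1$ at $t=0$. Hence both are equal to $\binom{t+d-1}{d-1}$. This does not vanish at $t=-d$. Therefore $\lambda\le d$, and so $a\le d$.

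The leading coefficients give $(-E)^{d-1}\cdot E=(-E)^{d-1}\cdot S=1$. As $-E$ is $\pi$-nef, it follows that $\mult_SE=1$. The equality of the two polynomials gives $J_t'=J_{t+1}$. By induction on $t$,
\[
J_t=\{\varphi\in\OO(Y):\ord_S\varphi\ge t\}\qquad(t\ge0).
\]

\emph{Step 3: smoothness.}
Choose $y_1,\dots,y_d\in\mm_y$ giving a basis of $J_1/J_2$. They restrict to linearly independent sections of the nef divisor $\Lambda=-E|_S$, which has $\Lambda^{d-1}=1$. Consider the resulting map $S\dashrightarrow\PP^{d-1}$. Its image is nondegenerate, so if it has dimension $j$, it has degree $e\ge d-j$. Resolve the map and let $\Lambda_0$ be the moving part. Both $\Lambda$ and $\Lambda_0$ are nef, $\Lambda-\Lambda_0$ is effective, and $\Lambda$ is big on a general fibre. Hence
\[
1=\Lambda^{d-1}\ge\Lambda^{d-1-j}\cdot\Lambda_0^j\ge e\ge d-j .
\]
So the map is dominant.

It follows that a nonzero form of degree $t$ in the $y_i$ has order exactly $t$ along $S$. By Step 2, the monomials of degree $t$ then form a basis of $J_t/J_{t+1}$. Thus $\mm_y=(y_1,\dots,y_d)+J_t$ for every $t\ge1$. By Izumi's theorem \cite{Re}, $J_t\subset\mm_y^2$ for large $t$. Hence $\dim\mm_y/\mm_y^2\le d$.
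\end{proof}

\section{The Cox construction}\label{s:cox}

In this section we assume (D1) and (D2), but not (D3).

\subsection*{The graded ring}
Let $G\subset\Cl_z(X)$ be the subgroup generated by the $D_k$. Write $G=\ZZ^s\oplus\bigoplus_j\ZZ/n_j$. Represent the generators by Weil divisors $U_1,\dots,U_s$ and $T_j$. After shrinking $Z$ we have $n_jT_j=\dv\varphi_j$. Define the $G$-graded algebra
\[
\KK=\kk(X)[\tau_j]_j\big/(\tau_j^{n_j}-\varphi_j)\ \otimes_\kk\ \kk[u_1^{\pm1},\dots,u_s^{\pm1}].
\]
The first factor is a field by Kummer theory, because the $T_j$ satisfy no further relations. Let $L$ be the fraction field of $\KK$, and $\KK^\times$ the group of nonzero homogeneous elements.

There is a homomorphism $h\mapsto[h]$ from $\KK^\times$ to the Weil divisors on $X$. It is defined by $[\varphi]=\dv\varphi$ for $\varphi\in\kk(X)^*$, by $[u_i]=U_i$ and by $[\tau_j]=T_j$. After shrinking $Z$, we have $D_k=[x_k]$ for some $x_k\in\KK^\times$.

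Let $R\subset\KK$ be the span of all $h$ with $[h]\ge0$. Then $R_0=\OO(Z)$. For $g\ne0$ we have $R_gR_{-g}\subset\mm_z$, because a divisor missing $X_z$ has class zero. So
\[
\mm=\mm_z\oplus\bigoplus_{g\ne0}R_g
\]
is a maximal ideal, fixed by the group $H=\Hom(G,\kk^*)$. A homogeneous ideal not contained in $\mm$ contains an element of $R_0\setminus\mm_z$. Thus \emph{an invariant closed subset of $\Spec R$ that misses $\mm$ disappears when $Z$ is shrunk}.

The same construction over the open subsets of $X_{\rm reg}$ gives a variety $p\colon Y^\circ\to X_{\rm reg}$. Locally on $X_{\rm reg}$ we can rescale $u_i$ and $\tau_j$ by elements of $\kk(X)^*$ so that $[u_i]=[\tau_j]=0$. So $Y^\circ$ is locally the product of $\mathbb G_m^s$ with an \'etale cover. It is smooth with function field $L$. Moreover $\OO(Y^\circ)=R$ and $\dv h=p^*[h]$.

\subsection*{Valuations}
All valuations are real, trivial on $\kk$, and nonnegative on $\OO(Z)$. Centres are regarded as closed subvarieties.

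A \emph{lift} of a valuation $w$ of $\kk(X)$ is a homomorphism $\nu\colon\KK^\times\to\RR$ extending $w$. The lifts form an affine space over $\Hom(G,\RR)$, with coordinates $\nu(u_i)$. Every lift is induced by a valuation of $L$: extend $w$ to $\kk(X)(\tau_j)_j$ and take a Gauss extension. We denote any such valuation by $\nu$ as well. Put
\[
e_k(\nu)=\nu(x_k)-w(M_k).
\]
Motzkin's transposition theorem for strict linear inequalities gives the following.

\smallskip
\noindent\textbf{(LP)} Take finitely many $h_i\in\KK^\times$ and $\beta_i\in\RR$. Suppose that $w(\prod h_i^{m_i})>\sum m_i\beta_i$ for every nonzero vector $m$ of nonnegative integers with $\prod h_i^{m_i}\in\kk(X)$. Then some lift of $w$ has $\nu(h_i)>\beta_i$ for all $i$.

\smallskip
Fix a rational $n$-form $\omega$ with $K_W=\dv\omega$. Put $\widetilde\omega=\omega\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_s}{u_s}$. Let $F$ be a prime divisor on a smooth model of $L$ that has a morphism $q$ to $W$. Define
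\[
b(F)=\mult_F\big(q^*(K_W+B_W)-\dv\widetilde\omega\big),\qquad
\delta(F)=b(F)-\sum a_ke_k(\ord_F).
\]
These numbers do not depend on the model.

\begin{lemma}\label{crepant}
\begin{enumerate}
\item We have $b(F)\le1$. The inequality is strict if $(W,B_W)$ is sub-klt and $\ord_Fu_i=0$ for all $i$.
\item If $F$ is a prime divisor on $Y^\circ$, then $b(F)=\mult_Fp^*B$ and $e_k(\ord_F)=\mult_Fp^*S_k$. In particular $\delta(F)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(W',B')$ be the crepant pullback of $(W,B_W)$ to the normalization of $W$ in $\kk(X)(\tau_j)_j$. It is sub-lc, and it is sub-klt if $(W,B_W)$ is \cite[Proposition 5.20]{KM}. The number $-b(F)$ is the discrepancy of $F$ for the product of $(W',B')$ with the toric pair $(\PP^1,0+\infty)^s$. Both claims follow.

(2) Rescaling the $u_i$ by elements of $\kk(X)^*$ does not change $\widetilde\omega$. So $\dv\widetilde\omega=p^*\dv\omega$ on $Y^\circ$. The formulas follow, since $f$ is an isomorphism over the generic point of $p(F)$.
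\end{proof}

We need the following weakening of (D3).

\smallskip
\noindent(D3$'$) There is no $k$ such that $S_k$ misses $X_z$ and $M_k$ is $\QQ$-linearly equivalent to a $\QQ$-divisor whose support misses $W_z$.

\begin{proposition}\label{FT}
Assume {\rm(D1), (D2)} and {\rm(D3$'$)}. Assume that $X$ is $\QQ$-factorial and of Fano type over $Z$, and that some $D_t$ is big over $Z$. Put $d=n+s$ and $Y=\Spec R$, and let $y_0\in Y$ be the point $\mm$.

Then $Y$ is a normal variety with function field $L$, every prime divisor of $Y$ is a prime divisor of $Y^\circ$, and $a\le d$. If $a>d-1$, the following hold after shrinking $Z$.
\begin{itemize}
\item[(a)] $Y$ is smooth.
\item[(b)] Let $w$ be the trivial valuation, or $\ord_P$ for a prime divisor $P$ over $X$ whose centre on $Z$ contains $z$. If a lift $\nu$ of $w$ has $e_k(\nu)\ge0$ for all $k$, then $\nu\ge0$ on $R$. If $e_k(\nu)>0$ for all $k$, then the centre of $w$ on $Z$ is $z$.
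\item[(c)] If $F$ is exceptional over $Y$ and its centre contains $y_0$, then $\delta(F)<0$.
\item[(d)] Let $h_1,\dots,h_l\in R$ be homogeneous. Suppose that the $[h_j]$ are distinct prime components of $\lfloor B\rfloor$ meeting $X_z$. Then the $h_j$ are linearly independent in $\mm/\mm^2$.
\end{itemize}
\end{proposition}

\begin{proof}
By (F4), $R$ is generated over $R_0$ by finitely many homogeneous elements $\xi_i$ of nonzero degree. Since $G$ contains a big class, any finitely many elements of $\KK^\times$ have a common homogeneous denominator in $R$. So $Y$ has function field $L$ and dimension $d$. The ring $R$ is the intersection of the valuation rings of the prime divisors of $Y^\circ$. Hence it is normal, and its localizations at height one primes are among these valuation rings \cite[Theorem 12.3]{Ma}.

\emph{The divisors $E_k$ and $\Delta$.}
Take a projective resolution $\pi\colon\tY\to Y$ with a morphism $q\colon\tY\to W$. Put
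\[
E_k=\dv x_k-q^*M_k,\qquad \Delta=\sum_{F\subset\tY}\delta(F)F .
\]
Curves contracted by $\pi$ map into fibres of $W\to Z$. So $-E_k$ and $-(K_{\tY}+\Delta)\sim_\RR q^*N$ are $\pi$-nef. By Lemma \ref{crepant} and (F1), the $E_k$ are effective, $\Delta$ is admissible, and $(\tY,\Delta+\sum a_kE_k)$ is sub-lc.

If $\nu\ge0$ on $R$, then $e_k(\nu)=\nu(E_k)\ge0$. This number is positive exactly when the centre of $\nu$ on $Y$ lies in $\pi(\Supp E_k)$. The action of $H$ does not change $e_k(\nu)$. So $C=\bigcap\pi(\Supp E_k)$ is $H$-invariant.

\emph{The divisor $\Delta_0$.}
Choose a nonzero homogeneous $h\in R$ with $hu_i^{\pm1}\in R$ for all $i$. As $X$ is of Fano type, there is a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample over $Z$ and $\Gamma\ge\varepsilon[h]$ for some $\varepsilon>0$. Put
\[
\Delta_0=q^*f^*(K_X+\Gamma)-\dv\widetilde\omega-\varepsilon\dv h .
\]
Apply Lemma \ref{crepant} to the crepant pullback of $\Gamma$ in place of $B_W$. Part (2) shows that $\Delta_0$ is admissible. Part (1) shows that $(\tY,\Delta_0)$ is sub-klt, because $\ord_Fh\ge|\ord_Fu_i|$ for every $F$ over $Y$.

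\emph{The point $y_0$ lies in $C$.}
Let $\nu$ be a valuation of $L$ centred at $y_0$, and let $w$ be its restriction to $\kk(X)$. We must show that $e_k(\nu)>0$.

For all small $\ell\in\Hom(G,\RR)$, the lift $\nu+\ell$ is positive on the $\xi_i$, hence nonnegative on $R$. So $e_k(\nu)+\ell(\deg x_k)\ge0$. This gives the claim if $\deg x_k$ is not torsion.

If $\deg x_k$ is torsion, then $e_k(\nu)=w(\Phi_k)$ and $M_k\sim_\QQ-\Phi_k$. By (D3$'$), $\Phi_k$ meets $W_z$. By (F1) it contains $W_z$, so $w(\Phi_k)>0$.

Theorem \ref{local} now gives $a\le d$. Suppose that $a>d-1$. Then $C$ is finite and $Y$ is smooth at $y_0$. After shrinking $Z$, we have $C=\{y_0\}$ and $Y$ is smooth. This proves (a).

\emph{Proof of} (b).
Each $\xi_i$ and each $x_k$ has a power that is a Laurent monomial in the $u_i$ times an element of $\kk(X)^*$. Choose $W$ so that $P$, the $M_k$ and the divisors of these finitely many functions have simple normal crossing support. Choose a closed point $x\in P\cap W_z$, or any closed point $x\in W_z$ if $w$ is trivial.

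In adapted coordinates at $x$, both $w_0=w$ and $w_1=\ord_x$ are monomial valuations. Interpolating their weights linearly gives valuations $w_\lambda$ for $\lambda\in[0,1]$. Nonconstant monomials of degree zero in the $\xi_i$ lie in $\mm_z$. So by (LP), $w_1$ has a lift $\nu_1$ that is positive on all $\xi_i$. It is centred at $y_0$, so $e_k(\nu_1)>0$.

Let $\nu_\lambda$ be the lift of $w_\lambda$ with $\nu_\lambda(u_i)=(1-\lambda)\nu(u_i)+\lambda\nu_1(u_i)$. Then $\nu_\lambda(\xi_i)$ and $e_k(\nu_\lambda)$ are affine functions of $\lambda$. In particular $e_k(\nu_\lambda)>0$ for $\lambda>0$.

Suppose that $\nu(\xi_i)<0$ for some $i$. Then $\min_i\nu_\lambda(\xi_i)=0$ for some $\lambda>0$. This $\nu_\lambda$ has a centre on $Y$, which is different from $y_0$ and lies in $C$. That is impossible, so $\nu\ge0$ on $R$. If all $e_k(\nu)>0$, then the centre of $\nu$ lies in $C=\{y_0\}$, so $w$ is centred at $z$.

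\emph{Proof of} (c).
Put $\Theta=\Delta+K_{\tY/Y}$. Then $-\Theta$ is $\pi$-nef, and $\Theta\ge0$ by (F1). Let $\mu$ be a monomial valuation at $y_0$ with positive integer weights $\mu_1,\dots,\mu_d$. Then $\mu(E_k)\ge1$, and the sub-lc condition gives
\begin{equation}\label{lc}
\mu\Big(\Theta+\sum a_kE_k\Big)\le\mu_1+\dots+\mu_d .
\end{equation}
In particular $\ord_{y_0}\Theta\le d-a<1$.

We may assume that $\tY$ contains $F$ and dominates the blow-up of $y_0$. Take $\Xi_0\ge0$ with $-\Xi_0$ $\pi$-ample, and a small $\varepsilon>0$. Choose $0\le\Xi_1\sim_\RR-\Theta-\varepsilon\Xi_0$ with $\ord_{y_0}\Xi_1=0$. Then $\Theta+\varepsilon\Xi_0+\Xi_1=\pi^*\Xi$, where $\Xi\ge0$ and $\mult_{y_0}\Xi<1$. Such a pair $(Y,\Xi)$ is terminal near $y_0$ (cf.\ \cite[3.14]{Ko}). Hence
\[
\delta(F)\le\mult_F(\pi^*\Xi-K_{\tY/Y})<0 .
\]

\emph{Proof of} (d).
The $h_j$ lie in $\mm$, because the $[h_j]$ meet $X_z$. Let $I'$ be the set of $k$ for which $S_k$ contains none of the $[h_j]$. By (D1), $\sum_{k\notin I'}a_k\le l$. The divisor
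\[
\Theta+\sum_{k\notin I'}a_kE_k-\sum_j\dv h_j
\]
is anti-nef over $Y$. Along prime divisors of $Y$ it agrees with $p^*(B-\sum_j[h_j]-\sum_{k\in I'}a_kS_k)\ge0$. So it is effective by (F1).

Suppose that the $h_j$ span a subspace of dimension $l'$ in $\mm/\mm^2$. Choose local coordinates at $y_0$ of which the first $l'$ span this subspace. Let $\mu$ give these weight $2$ and the others weight $1$. Then $\mu(h_j)\ge2$, and \eqref{lc} gives
\[
d+l'\ge2l+\sum_{k\in I'}a_k\ge a+l .
\]
So $l-l'\le d-a<1$, and $l'=l$.
\end{proof}

\section{The $\QQ$-factorial klt case}\label{s:model}

\begin{proposition}\label{Qfact}
Let $X$ be $\QQ$-factorial, klt and projective over $Z$, with a decomposition. Then $c\ge0$. If $c<1$, then after shrinking $Z$:
\begin{enumerate}
\item conclusion {\rm(2)} of Theorem \ref{main} holds;
\item the ring $R$ of Section \ref{s:cox} is finitely generated and regular;
\item there is a homogeneous regular system of parameters $y_1,\dots,y_d$ at $\mm$ such that every component of $\lfloor B\rfloor$ is one of the $[y_i]$.
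\end{enumerate}
\end{proposition}

\begin{proof}
Fix an ample divisor $A$ on $X$. Consider the closed set
\[
\TT=\{t\in\RR_{\ge0}^I: A-D_t\text{ is pseudoeffective over }Z\}.
\]

\emph{Step 1: minimal models of $A-D_t$.}
We use the usual perturbation of the nef part (cf.\ \cite[Lemma 4.4]{BZ}). Let $t\in\TT$, and take $\alpha>0$ with $\alpha t_k\le a_k$ for all $k$. Then
\[
K_W+(B_W-\alpha\Phi_t)+\Big(N+\sum(a_k-\alpha t_k)M_k\Big)=-\alpha f^*D_t .
\]
The first bracket is sub-lc with effective pushforward. The second is nef over $Z$.

Average this identity with the crepant pullback of the klt pair $(X,0)$, with weights $1-\eta$ and $\eta$. Then add the pullback of $(1-\eta)\alpha A-\eta K_X$, which is ample for small $\eta>0$. The boundary is now sub-klt and the nef part is big. So the nef part can be replaced by an $\RR$-linearly equivalent effective divisor, keeping the pair sub-klt. Pushing forward gives a klt pair $(X,\Gamma)$ with $\Gamma$ big and
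\[
K_X+\Gamma\sim_\RR(1-\eta)\alpha(A-D_t).
\]

By (F3), there are a log terminal model $X\dashrightarrow X'$ and a contraction $X'\to V$ to the ample model over $Z$. Primes will denote pushforwards to $X'$. Choose $W$ with morphisms $f'\colon W\to X'$ and $g\colon W\to V$. Then
\begin{equation}\label{zar}
f^*(A-D_t)\sim_\RR g^*A_V+F_t .
\end{equation}
Here $A_V$ is ample and $F_t\ge0$ is $f'$-exceptional. The support of $f_*F_t$ contains every divisor contracted by $X\dashrightarrow X'$. The variety $X'$ is $\QQ$-factorial and of Fano type over $V$, and $D_t'\equiv_VA'$ is big over $V$. The triples $(a_k,S_k',M_k)$ and $B_W$ satisfy (D1) and (D2) on $X'/V$.

\emph{Step 2: the choice of $t$.}
Let $A_W$ be ample on $W$. If $Z$ is a point, then $(\Phi_k+M_k)\cdot A_W^{n-1}>0$ by (D3), so $\TT$ is compact. In this case choose $t\in\TT$ maximizing $|t|$, and put $Q=W$.

Suppose that $\dim Z>0$. We may assume that $W_z$ is the support of a divisor, with components $Q_i$. Fix one of them and call it $Q$. For $t\in\TT$ put
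\[
\psi(t)=\mult_Q\Phi_t+\lim_{\varepsilon\downarrow0}\ \inf\{\mult_Qf^*\Gamma:0\le\Gamma\equiv_Z(1+\varepsilon)A-D_t\}.
\]
The limit is Nakayama's asymptotic multiplicity. It is lower semicontinuous in $t$, because the ample cone is open. Also $\psi(0)=0$. We claim that for some $\kappa>0$,
\begin{equation}\label{izumi}
|t|\le\kappa(1+\psi(t))\qquad\text{for all }t\in\TT .
\end{equation}
The argument follows the intersection-theoretic proof of Izumi's theorem.

Take $\Gamma$ as in the definition of $\psi$, with $\varepsilon\le1$, and put $\Xi=f^*\Gamma+\Phi_t\ge0$. Then $\Xi+M_t\equiv_Z(1+\varepsilon)f^*A$. It suffices to bound $|t|$ by a fixed multiple of $1+\mult_Q\Xi$. If $n=1$, this is clear, since $Q$ lies in every $S_k$.

If $n\ge2$, put $\deg_iD=D\cdot A_W^{n-2}\cdot Q_i$. A prime divisor $P\ne Q_i$ has $\deg_iP\ge0$, strictly if $P$ meets $Q_i$. Applying $\deg_i$ to $\Xi+M_t$ gives
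\[
\sum_{P\ne Q_i}\mult_P\Xi\cdot\deg_iP+\sum_kt_k\deg_iM_k\le\kappa_0(1+\mult_{Q_i}\Xi)
\]
for a fixed $\kappa_0$. All terms on the left are nonnegative, and $W_z$ is connected. So for each fixed prime divisor $P$ meeting $W_z$, the number $\mult_P\Xi$ is at most a fixed multiple of $1+\mult_Q\Xi$.

If $S_k$ meets $X_z$, this bounds $t_k$, since $\Xi\ge t_k\Phi_k$. Otherwise the nef divisor $M_k$ is not numerically trivial on some $Q_i$. Then $\deg_iM_k>0$, and the displayed inequality bounds $t_k$. This proves \eqref{izumi}.

Hence $\psi(t)-|t|/(2\kappa)$ attains its minimum on $\TT$. Choose $t$ to be a minimum point.

\emph{Step 3: no triple is lost.}
Apply Step 1 to the chosen $t$. Let $v$ be a closed point of $g(Q)$; it lies over $z$. We claim that (D3$'$) holds on $X'/V\ni v$.

Suppose instead that $S_k'$ misses $X'_v$, and that $M_k\sim_\QQ M^\dagger$ with $\Supp M^\dagger\cap W_v=\varnothing$. We may choose $A_V$ in \eqref{zar} to be effective, with support missing $v$ and containing the images of $\Supp S_k'$ and $\Supp M^\dagger$. Put
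\[
\Xi=g^*A_V+F_t-\varepsilon(\Phi_k+M^\dagger)\sim_\RR f^*(A-D_t-\varepsilon D_k).
\]
Every component of $f_*\Phi_k=S_k$ is either contracted on $X'$ or lies over $\Supp A_V$. Every component of $M^\dagger$ lies over $\Supp A_V$. So $f_*\Xi\ge0$ for small $\varepsilon>0$. Also $\Xi=f^*f_*\Xi$.

Let $t^+$ be obtained from $t$ by adding $\varepsilon$ to $t_k$. We have shown that $t^+\in\TT$. If $Z$ is a point, this contradicts the maximality of $|t|$. Otherwise, $Q$ is not a component of $g^*A_V$ or of $M^\dagger$, since $v\in g(Q)$. Therefore
\[
\psi(t^+)\le\mult_Q(\Xi+\Phi_{t^+})=\mult_Q(F_t+\Phi_t)\le\psi(t).
\]
The last inequality is (F2) applied to $f'$. This contradicts the choice of $t$.

\emph{Step 4: the inequality.}
Apply Proposition \ref{FT} to $X'$ over an affine neighbourhood of $v$. From now on $G,s,\KK,x_k,R,Y$ refer to $X'/V\ni v$. Let $m\in\ZZ^I$ satisfy $D_m\equiv_Z0$. By (F1),
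\begin{equation}\label{pull}
f^*D_m=f'^*D_m' .
\end{equation}
So $D_m'$ is torsion in $G$, by (F4). Thus $s\le r$, and $a\le n+s\le n+r$. This proves $c\ge0$.

Now assume $c<1$. Then $s=r$ and $a>n+s-1$, so (a)--(d) of Proposition \ref{FT} hold. Write $x^m=\prod x_k^{m_k}$. Since $s=r$,
\begin{equation}\label{rel}
x^m\in\kk(X)\quad\Longrightarrow\quad D_m\equiv_Z0 .
\end{equation}

\emph{Step 5: $V=Z$ near $z$.}
Suppose that the connected fibre $V_z$ is not the point $v$. Then it has a component of positive dimension through $v$. Choose a valuation $w$ of $\kk(X)$, trivial or of the form $\ord_P$, whose centre on $V$ is this component.

Let $m\ne0$ be a vector of nonnegative integers with $x^m\in\kk(X)$. By \eqref{rel}, the effective divisor $\Phi_m\equiv_Z-M_m$ is anti-nef over $Z$. If it missed $W_z$, every $k$ with $m_k>0$ would violate (D3). So it contains $W_z$, by (F1). Using \eqref{pull} we get
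\[
w(x^m)-w(M_m)=w(\Phi_m)>0 .
\]
By (LP), $w$ has a lift with all $e_k>0$. By Proposition \ref{FT}(b), the centre of $w$ on $V$ is $v$. This is a contradiction.

So the contraction $V\to Z$ is an isomorphism near $z$. Shrink $Z$ so that $V=Z$.

\emph{Step 6: return to $X$.}
Every element of $\KK^\times$ has the form $\varphi x^m$ with $\varphi\in\kk(X)^*$. Define a divisor on $X$ by
\[
[\varphi x^m]=\dv_X\varphi+D_m .
\]
This is well defined by \eqref{rel} and \eqref{pull}. It identifies $G$ with the subgroup of $\Cl_z(X)$ generated by the $D_k$. So the construction of Section \ref{s:cox} for $X$ can be carried out with the same $\KK$, $u_i$, $\tau_j$ and $x_k$. The functions $e_k$ and $\delta$ are unchanged. Let $p_X\colon Y_X^\circ\to X_{\rm reg}$ be the resulting variety.

Let $P$ be a prime divisor on $X$ meeting $X_z$, and let $F$ be a component of $p_X^*P$. By Lemma \ref{crepant}(2) for $X$, we have $e_k(\ord_F)\ge0$ and $\delta(F)\ge0$. By Proposition \ref{FT}(b), $F$ has a centre on $Y$.

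The finitely many components of $p_X^*P$ are permuted transitively by $H$. The union of their centres is invariant, and it survives every shrinking of $Z$. So it contains the fixed point $y_0$, and hence each centre does. By Proposition \ref{FT}(c), $F$ is a prime divisor on $Y$. It is therefore a prime divisor on the variety $Y^\circ$ over $X'_{\rm reg}$, so $P$ is not contracted on $X'$.

Thus, after shrinking $Z$, the map $X\dashrightarrow X'$ is an isomorphism in codimension one, and $R$ is also the ring attached to $X$. This proves (2).

The components of $p_X^*P$ form an invariant divisor on the smooth variety $Y$. Its ideal is homogeneous and locally principal. So it is generated at $y_0$ by a homogeneous element $h$, and then $[h]=P$ near $X_z$. Hence $G=\Cl_z(X)$, and the class of $P$ is the degree of a nonzero element of $R$.

Let $\ell\in\Hom(G,\RR)$ be nonnegative on all $D_k$. It is a lift of the trivial valuation with all $e_k(\ell)\ge0$. By Proposition \ref{FT}(b) it is nonnegative on $R$, hence on all effective classes. This proves (1).

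Finally, by Proposition \ref{FT}(d), the elements $h$ attached to the components of $\lfloor B\rfloor$ extend to a homogeneous basis of $\mm/\mm^2$. This proves (3).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{A $\QQ$-factorial model.}
We may assume that $B_W$ and the $f$-exceptional divisors have simple normal crossing support. After shrinking $Z$, every $f$-exceptional divisor meets $W_z$. Put
\[
F_0=\sum_{E\ f\text{-exceptional}}(1-\mult_EB_W)E\ge0 .
\]
Then $B_W+F_0$ is an lc boundary, and $K_W+B_W+F_0+\sum a_kM_k+N=F_0$. Let $A_W$ be ample and $\varepsilon>0$ small. Then $F_0+\varepsilon A_W\sim_\RR K_W+\Gamma$ for a klt pair $(W,\Gamma)$ with $\Gamma$ big.

Let $X^\sharp$ be its log terminal model over $Z$, given by (F3). It is $\QQ$-factorial, klt and projective over $Z$. The contracted divisors are those in the stable base locus of $F_0+\varepsilon A_W$. By (F2) applied to $f$, these are exactly the components of $F_0$. So the prime divisors of $X^\sharp$ are those of $X$, together with the $f$-exceptional divisors $E$ of coefficient one in $B_W$.

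On $X^\sharp$ take the triples $(a_k,S_k^\sharp,M_k)$, where $S_k^\sharp$ is the strict transform. Add a triple $(1,E,0)$ for each such $E$. On a common resolution this is a decomposition. Its boundary is the strict transform of $B$ plus $\sum E$. The kernel of $\NN(X^\sharp/Z)\to\NN(X/Z)$ is spanned by the divisors $E$, so its complexity is at most $c$. Proposition \ref{Qfact} gives $c\ge0$.

Assume $c<1$. Conclusion (2) for $X$ follows by pushing forward from $X^\sharp$. Let $R$ and $y_1,\dots,y_d$ be given by Proposition \ref{Qfact} for $X^\sharp$.

\emph{Conclusion {\rm(1)} when $X$ is projective over $Z$.}
The $y_i$ define an $H$-equivariant morphism $\Spec R\to\mathbb A^d$. It is \'etale at the fixed point $y_0$. Put $Z_0=\Spec\kk[y]_0$, an affine toric variety. By Luna's fundamental lemma \cite{Lu}, after shrinking $Z$, the map $Z\to Z_0$ is \'etale and
\[
R=\OO(Z)\otimes_{\kk[y]_0}\kk[y_1,\dots,y_d].
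\]
Let $A$ be an ample Cartier divisor on $X$. Let $\gamma\in\Cl_z(X^\sharp)$ be the class of the pushforward of $f^*A$. After shrinking $Z$, the section ring of $A$ is $\bigoplus_{m\ge0}R_{m\gamma}$. Therefore
\[
X\simeq X_0\times_{Z_0}Z,\qquad X_0=\Proj\bigoplus_{m\ge0}\kk[y]_{m\gamma}.
\]
The last ring is a normal monomial algebra, so $X_0\to Z_0$ is toric.

Let $P$ be a component of $\lfloor B\rfloor$, with strict transform $[y_i]$. For large $m$, some nonzero section of $mA$ vanishes on $P$ and some section does not. So there are monomials of degree $m\gamma$, one divisible by $y_i$ and one not. Their ratio is a character of the torus of $X_0$ that vanishes along $P$. Hence $P$ lies over the toric boundary.

\emph{Conclusion {\rm(1)} when $Z$ is a point and $X$ is proper.}
By the previous case, $X^\sharp$ is toric and the strict transform of $\lfloor B\rfloor$ is invariant. Let $U\subset X$ be a nonempty affine open set. Let $D$ be the sum of the prime divisors of $X^\sharp$ that do not appear on $U$. Then $\OO(U)=\bigcup_mH^0(X^\sharp,mD)$. So $U$ is an open subset of $X_U=\Proj\bigoplus_mH^0(X^\sharp,mD)$. This is a projective toric variety for the same torus, since $D$ is linearly equivalent to an invariant divisor.

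Cover $X$ by finitely many such $U$, and let $\widehat X$ be a projective toric variety dominating all the $X_U$. A valuation centred at a given point of $\widehat X$ has a centre in some $U$. So that point lies over $U\subset X_U$. Hence $\widehat X\to X$ is a proper birational morphism. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the torus action descends to $X$. Thus $X$ is toric and $\lfloor B\rfloor$ is invariant.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corGM} and \ref{corloc}]
Define $B_W$ by $K_W+B_W+\mathbf M_W=f^*(K_X+B+\mathbf M_X)$. Use the triples $(b_i,B_i,0)$ and $(\lambda_j,0,M_j)$. Take $Z$ to be a point in the first case. In the second case take $Z=X$, a small affine neighbourhood of $x$. In both cases $r\le\rho$, so Theorem \ref{main} gives everything except the last sentence of Corollary \ref{corGM}.

For that sentence, suppose that $B=0$ and $\mathbf M$ descends to $X$. Then each nef divisor $M_j$ is numerically trivial over $X$. The toric variety $X$ carries a klt boundary. So a log MMP over $X$ takes $W$ to a small $\QQ$-factorialization of $X$. By the contraction and base point free theorems, $M_j$ stays Cartier at each step and descends to $X$.

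Thus the $D_j$ are nef Cartier divisors on $X$. By Theorem \ref{main}(2), every Weil divisor on $X$ is Cartier and every effective divisor is nef. So $X$ is a smooth projective toric variety whose nef and effective cones coincide. Such a variety is a product of projective spaces \cite[Proposition 5.3]{FS}. This last step is as in \cite{Go}.
\end{proof}

\end{document}
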